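\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\e}{{\epsilon}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mass}{mass}

\begin{document}

\title[Compact foliations and transverse LS category]
{Compact foliations and transverse LS category: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hurder and Walczak that tame points are
dense in the bad set of a compact foliation of a compact manifold, and lie in no
transversely categorical saturated open set. The first assertion follows from an
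averaging argument in a transversal, and the second from the intermediate value
theorem applied to a ratio of volumes. When the foliation is not transversely
orientable, the path approaching a tame point must be allowed to cross leaves
whose holonomy is a reflection. An example shows that the density assertion is
false otherwise.
\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification}. Primary: 57R30, 55M30}
\thanks{Keywords: compact foliation, transverse Lusternik--Schnirelmann category, bad set}

\maketitle

\section{Introduction}\label{sec-intro}

A foliation $\F$ of a closed Riemannian manifold $M$ is {\it compact} if each of
its leaves is compact. Write $L_x$ for the leaf through $x$, and
$v(x)=\vol(L_x)$. The function $v$ is bounded exactly when the leaf space $M/\F$
is Hausdorff \cite{Epstein1976,Millett}. This always holds in codimensions one
and two \cite{Reeb,Epstein1972,Vogt,EMS}, but the examples of Sullivan and
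Thurston \cite{Sullivan} and of Epstein and Vogt \cite{EV} show that it can fail
in all higher codimensions.

The points near which $v$ is bounded form the {\it good set} $G$, which is open
and saturated. Its complement is the {\it bad set} $X_1$. A point $x\in X_1$ is
{\it regular} if $v|X_1$ is continuous at $x$. Let $G_e$ be the union of the good
leaves with trivial holonomy. Let $G_r\supset G_e$ be the union of the good leaves
whose holonomy group is trivial or is generated by one reflection in a hyperplane.
If $\F$ is transversely orientable, then $G_r=G_e$.

\begin{defn}\label{def-tame}
A regular point $x\in X_1$ is {\em tame} if a transverse disk through $x$ contains
a $C^1$-path $\gamma\colon[0,1]\to M$, transverse to $\F$, such that
\[
\gamma(1)=x,\qquad \gamma([0,1))\subset G_e,\qquad \lim_{t\to1}v(\gamma(t))=\infty .
\]
It is {\em weakly tame} if this holds with $G_r$ in place of $G_e$.
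\end{defn}

Tame points were introduced by Hurder and Walczak \cite[Definition~5.1]{HW}, who
use the normal geodesic disk at $x$. The choice of disk is immaterial, since a
final segment of $\gamma$ can be slid along plaques into any other.

The transverse Lusternik--Schnirelmann category is due to Colman \cite{Colman,CM}.
A saturated open set $U$ is {\it transversely categorical} if there is a homotopy
$H\colon U\times[0,1]\to M$ such that $H_0$ is the inclusion, every $H_s$ carries
leaves into leaves, and $H_1(U)$ lies in one leaf. The {\it transverse saturated
category} of $\F$ is the least number of such sets which cover $M$, and is
infinite if there is no such cover. We prove the main result of \cite{HW} in the
following form.

\begin{thm}\label{thm-main}
Let $\F$ be a compact $C^1$-foliation of a closed manifold $M$.
\begin{enumerate}
\item The weakly tame points are dense in $X_1$. In particular, if $\F$ is
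transversely orientable, then the tame points are dense in $X_1$.
\item No transversely categorical saturated open set meets $X_1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-main}
The transverse saturated category of $\F$ is finite if and only if $M/\F$ is
Hausdorff.
\end{cor}

\begin{proof}
If the category is finite, then $X_1$ is empty by (2), so $v$ is bounded. The
converse is proved in \cite{CM}.
\end{proof}

Theorem~1.2 of \cite{HW} asserts the density of tame points with no orientability
hypothesis. In that generality the assertion is false, so the distinction made in
(1) is needed.

\begin{prop}\label{prop-example}
There is a $C^\infty$-foliation by circles of a closed $6$-manifold whose bad set
is non-empty and contains no tame point.
\end{prop}

The density result \cite[Proposition~5.2]{HW} does assume orientability. What fails
is the descent of tame points from a finite cover in \cite[Lemma~6.2]{HW}, because
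a leaf without holonomy can cover a leaf whose holonomy is a reflection. Apart from
this correction, Theorem~\ref{thm-main} contains all of \cite[Theorem~1.2]{HW}.

The idea of the proof is to make repeated use of an observation of Epstein
\cite{Epstein1976}: as $y\to x$, every finite limit value of $v(y)$ is an integer
multiple of $v(x)$. For (1), we show that at a regular point only the multiple $1$
can be reached through $G_e$. This plays the role of the arguments in
\cite[\S5]{EMS} and \cite[Proposition~5.4]{HW}, which go back to Newman
\cite{Newman} and Montgomery \cite{Montgomery}; here it follows from Bochner's
averaging trick \cite{Bochner}. A tame point is then found where a ball in the
good set touches the bad set, as in \cite{HW}.

For (2), we follow \cite{HW} in applying the homotopy both to the leaf of a tame
point and to the leaves which approach it. Their comparison of the two families is
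a long downward induction on covering degrees. We replace it by one remark. The
ratio of the two volumes, counted with multiplicity, varies continuously along the
homotopy, from an arbitrarily large value to a fixed one. It therefore passes
through a fixed irrational number, and Epstein's observation forbids this.

No result of \cite{HW} is used, nor are the Moving Leaf Proposition of \cite{EMS},
Newman's theorem, or the theorem on homotopies of compact leaves in \cite{Hurder}.
The proof of Theorem~\ref{thm-main} quotes just one result on compact foliations,
the classical local model near a good leaf (Theorem~\ref{thm-model}).

Sections~\ref{sec-prelims} and \ref{sec-compact} contain standard material on
leaf volumes, and \S\ref{sec-homotopy} treats volume with multiplicity. Part (1) of
the theorem is proved in \S\ref{sec-tame}, part (2) in \S\ref{sec-main}, and
Proposition~\ref{prop-example} in \S\ref{sec-example}.

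\section{Foliation preliminaries}\label{sec-prelims}

Throughout, $\F$ is as in Theorem~\ref{thm-main}, with leaves of dimension $p$ and
codimension $q$. We assume $p,q\geq1$, as otherwise $X_1$ is empty. A
{\it transversal} is a $q$-dimensional $C^1$-submanifold transverse to $\F$.

\subsection{Tubes}\label{subsec-tubes}

For each leaf $L$, fix a $C^1$-retraction $\pi$ of a tubular neighborhood onto $L$.
The Jacobian $J$ of $\pi$ along the leaves is continuous, and equals $1$ on $L$. We
take $J$ with its sign when $T\F$ is oriented, and in absolute value otherwise. For
$\e>0$, the {\it tube}
\[
\cN_\e=\{y \mid e^{-\e}<J(y)<e^{\e}\}
\]
is an open neighborhood of $L$. If a leaf $L'$ lies in $\cN_\e$, then
$\pi\colon L'\to L$ is a local diffeomorphism of closed connected manifolds. It is
thus a covering, with $k$ sheets say, and $k\vol(L)=\int_{L'}J$. Hence
\begin{equation}\label{eq-cover}
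e^{-\e}\,k\vol(L)\leq\vol(L')\leq e^{\e}\,k\vol(L).
\end{equation}

For $x\in L$, the fiber $T_x=\pi^{-1}(x)\cap\cN_1$ is a transversal. Lifting a loop
in $L$ based at $x$ to the nearby leaves gives its holonomy, a local
$C^1$-diffeomorphism of $T_x$ fixing $x$. On the fiber $L'\cap T_x$ of a covering
as above, the holonomy agrees with the monodromy wherever it is defined.

\subsection{Leaves of bounded volume}

The next two statements are essentially in \cite{Epstein1976}.

\begin{lemma}\label{lem-capture}
Suppose that $y_n\to x$ and that $v(y_n)$ is bounded. Then for large $n$, the leaf
$L_{y_n}$ lies in $\cN_1$ and $\pi\colon L_{y_n}\to L_x$ is a covering. Its number
of sheets $k_n$ satisfies $v(y_n)/k_n\to v(x)$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many foliation boxes, each relatively compact in a larger
one. The volumes of their plaques have a positive lower bound, and the plaques of
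one box are disjoint. So for some $\ell$, every $L_{y_n}$ contains at most $\ell$
plaques.

The relation $\cR\subset M\times M$ of lying in a common closed plaque is compact,
and so is its $\ell$-fold composite $\cR^\ell$. Since leaves are connected,
$(y_n,z)\in\cR^\ell$ for all $z\in L_{y_n}$. Thus any accumulation point $z$ of a
sequence $z_n\in L_{y_n}$ satisfies $(x,z)\in\cR^\ell$, and so lies in $L_x$. It
follows that each tube about $L_x$ contains $L_{y_n}$ for large $n$. Now apply
\eqref{eq-cover}.
\end{proof}

\begin{cor}\label{cor-integer}
Suppose that $y_n\to x$ and $d_n\,v(y_n)\to c<\infty$, where the $d_n$ are positive
integers. Then $c/v(x)$ is a positive integer. In particular, $v$ is lower
semicontinuous.
\end{cor}

\begin{proof}
By Lemma~\ref{lem-capture}, the positive integers $d_nk_n$ converge to $c/v(x)$.
\end{proof}

\section{The good and bad sets}\label{sec-compact}

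\subsection{The good set}

We quote the following form of Reeb stability, due to Epstein
\cite[\S4]{Epstein1976} and Millett \cite{Millett}.

\begin{thm}\label{thm-model}
The holonomy group $\Gamma$ of a leaf $L\subset G$ is finite. It acts freely on a
closed connected manifold $P$, and faithfully and orthogonally on the open unit
disk $D\subset\mR^q$. There is a $C^1$-diffeomorphism of $P\times_\Gamma D$ onto a
saturated neighborhood of $L$, which takes the image of each $P\times\{z\}$ onto a
leaf, and that of $P\times\{0\}$ onto $L$.
\end{thm}

Let $j_z\colon P\to M$ be the map so defined by $z\in D$. It covers a leaf whose
holonomy group is the stabilizer $\Gamma_z$, and it has $|\Gamma_z|$ sheets. For
$y\in G$, set
\[
w(y)=|\mathrm{Hol}(L_y)|\cdot v(y).
\]
Then $w$ is constant on leaves, $w\geq v$, $w=v$ on $G_e$, and $w\leq 2v$ on $G_r$.
The model gives two further facts.
\begin{enumerate}
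\item[(G1)] The function $w$ is continuous on $G$, and $G_e$ is dense in $G$.
\item[(G2)] In any transversal, the points of $G\smallsetminus G_r$ lie in a
countable union of $C^1$-submanifolds of codimension at least $2$.
\end{enumerate}
Indeed, $w$ is locally the volume of $P$ in the metric induced by $j_z$, and
$\Gamma_z$ is trivial off a finite union of proper subspaces. This gives (G1). If
$\Gamma_z$ is neither trivial nor generated by one reflection, then it contains an
element which is neither the identity nor a reflection. The fixed space of such an
element has codimension at least $2$, which gives (G2).

\subsection{The bad set}

\begin{lemma}\label{lem-bad}
Let $x\in X_1$, and let $T$ be a transversal through $x$.
\begin{enumerate}
\item[(a)] The set $G\cap T$ is dense in $T$.
\item[(b)] If $w$ is bounded on $A\subset G\cap T$, then $A$ is not dense in any
neighborhood of $x$ in $T$.
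\item[(c)] If $\tau$ is not an integer multiple of $v(x)$, then $w\neq\tau$ at all
good points near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{v\leq n\}$ are closed and cover $M$. By the Baire theorem, every
non-empty open set contains another on which $v$ is bounded. So the saturated set
$G$ is dense, and (a) follows. If (b) failed, then lower semicontinuity would bound
$v$ near $x$ in $T$, and hence near $x$ in $M$. Part (c) follows from
Corollary~\ref{cor-integer}.
\end{proof}

\begin{lemma}\label{lem-regular}
The regular points contain an open dense subset of $X_1$. If $x$ is regular, then
the holonomy of each loop in $L_x$ at $x$ fixes all points of $X_1\cap T_x$ near $x$.
\end{lemma}

\begin{proof}
By the Baire theorem, every non-empty open subset of $X_1$ contains a non-empty
open subset $O$ of $X_1$ with $S=\sup_O v<\infty$. The set
$\{x\in O\mid v(x)>S/2\}$ is non-empty and open in $X_1$. At a point $x$ of this
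set, each limit value of $v|X_1$ is a positive integer multiple of $v(x)$, and is
at most $S<2v(x)$. Hence $x$ is regular.

If $x$ is regular, then by Lemma~\ref{lem-capture} the leaves through points of
$X_1$ near $x$ cover $L_x$ with one sheet. This gives the second claim.
\end{proof}

\section{Homotopies of leaves}\label{sec-homotopy}

In this section $T\F$ is oriented, and $P$ is a closed connected oriented
$p$-manifold. Call a continuous map $f\colon P\to M$ {\it leafwise} if its image
lies in one leaf $L$, and then set
\[
\mass(f)=\deg(f\colon P\to L)\cdot\vol(L).
\]
The next lemma is all that we need of the theory developed in \cite{Hurder} and
\cite[\S4]{HW}.

\begin{lemma}\label{lem-mass}
Along a homotopy through leafwise maps, the mass is continuous and has constant
sign.
\end{lemma}

\begin{proof}
Let $f\colon P\to L$ be leafwise, and let $\e>0$. It suffices to show that every
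leafwise map $f'\colon P\to L'$ which is uniformly close enough to $f$ satisfies
$\mass(f')=\kappa\mass(f)$ for some $\kappa\in[e^{-\e},e^{\e}]$. For such $f'$, the
image lies in the tube $\cN_\e$ about $L$, and $\pi\circ f'$ is homotopic to $f$ in
$L$.

If $L'\subset\cN_\e$, then $\pi\colon L'\to L$ is an orientation-preserving
covering with $k$ sheets. So $\deg f=k\deg f'$, and the claim follows from
\eqref{eq-cover}.

Otherwise, $L'\cap\cN_\e$ is a proper open subset of the connected $p$-manifold
$L'$, so $H_p(L'\cap\cN_\e;\mZ)=0$. Both $f'$ and $\pi\circ f'$ factor through this
set, so both masses are zero.
\end{proof}

\section{Density of tame points}\label{sec-tame}

No orientability is assumed in this section. We begin with an elementary
substitute for Newman's theorem.

\begin{lemma}\label{lem-average}
Let $g$ be a local $C^1$-diffeomorphism of $\mR^q$ fixing $0$, and let $r\geq1$.
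Let $A$ be an open set with $0\in\overline A$ which is not dense in any
neighborhood of $0$. Suppose that for all $y$ near $0$,
\begin{enumerate}
\item[(i)] if $y\in A$, then $g(y)\in A$ and $g^r(y)=y$;
\item[(ii)] if $y\in\partial A$, then $g(y)=y$.
\end{enumerate}
Then $g$ fixes all points of $A$ near $0$.
\end{lemma}

\begin{proof}
Let $R=Dg(0)$. We have $D(g^r)=I$ on $A$ near $0$, so $R^r=I$ by continuity. The map
\[
\phi=\frac1r\sum_{i=0}^{r-1}R^{-i}\circ g^{i}
\]
has $D\phi(0)=I$, so it is a $C^1$-chart at $0$. By (i), $\phi\circ g=R\circ\phi$
on $A$ near $0$, and hence on $\overline A$ near $0$. Working in this chart, we may
assume that $g=R$ on $\overline A$. It remains to show that $R=I$.

Suppose not, and let $E$ be the fixed subspace of $R$. Let $B$ be a small open ball
about $0$ for an $R$-invariant inner product. By (ii), $B\cap\partial A\subset E$.
So $A\cap(B\smallsetminus E)$ is open and closed in $B\smallsetminus E$. It is also
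non-empty and $R$-invariant. Now either $B\smallsetminus E$ is connected, or $E$ is
a hyperplane and the reflection $R$ exchanges its two sides. In both cases $A$
contains $B\smallsetminus E$, which is dense in $B$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-gap}
Let $x\in X_1$ be regular. If $y_n\in G$, $y_n\to x$ and $w(y_n)\to c<\infty$, then
$c=v(x)$.
\end{prop}

\begin{proof}
Using (G1) and sliding along plaques, we may assume that $y_n\in G_e\cap T_x$. By
Corollary~\ref{cor-integer}, $c=k\,v(x)$ for a positive integer $k$. Set
\[
\tau=(k+\tfrac12)\,v(x),\qquad A=\{y\in G\cap T_x\mid w(y)<\tau\}.
\]
The set $A$ is open in $T_x$ and contains $y_n$ for large $n$. By
Lemma~\ref{lem-bad}(b), it is not dense in any neighborhood of $x$.

Let $g$ be the holonomy of a loop in $L_x$ at $x$. If $y\in A$ is near $x$, then
$L_y$ covers $L_x$ with at most $k$ sheets, by Lemma~\ref{lem-capture}. As $g$
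permutes the fiber $L_y\cap T_x\subset A$, condition (i) of Lemma~\ref{lem-average}
holds with $r=k!$. A good point of $\partial A$ would have $w=\tau$, so
Lemma~\ref{lem-bad}(c) gives $\partial A\subset X_1$ near $x$. Condition (ii) then
follows from Lemma~\ref{lem-regular}. Therefore $g(y_n)=y_n$ for large $n$.

Apply this to a finite set of generators of $\pi_1(L_x,x)$. For large $n$, the
monodromy of the connected covering $L_{y_n}\to L_x$ fixes $y_n$, so the covering
has one sheet. By Lemma~\ref{lem-capture}, $c=\lim v(y_n)=v(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
Let $O\subset M$ be an open set which meets $X_1$. By Lemma~\ref{lem-regular}, we
may shrink $O$ so that all points of $O\cap X_1$ are regular. Choose
$x_0\in O\cap X_1$, and set $\tau=\frac32v(x_0)$. By Lemma~\ref{lem-bad}(c) and the
regularity of $x_0$, there is a transversal $T\subset O$ through $x_0$ such that
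\[
w\neq\tau\ \text{ on } G\cap T,\qquad v<\tau\ \text{ on } X_1\cap T .
\]
After shrinking $T$, identify it with the open unit ball in $\mR^q$ by a
$C^1$-chart centered at $x_0$.

By Lemma~\ref{lem-bad}(a) and (b), there is $y\in G\cap T$ with $|y|<1/2$ and
$w(y)>\tau$. Let $x$ be a point of $X_1\cap T$ nearest to $y$, and let $B$ be the
open ball about $y$ of radius $|x-y|\leq|y|$. Then $B\subset G\cap T$. Since $B$ is
connected, $w>\tau>v(x)$ throughout $B$. As $x$ is regular,
Proposition~\ref{prop-gap} implies that
\[
w(z)\to\infty\quad\text{as } z\to x,\ z\in B .
\]

The directions at $x$ which point into $B$ form an open hemisphere of $S^{q-1}$. By
(G2), the radial projection of $B\smallsetminus G_r$ from $x$ has measure zero in
$S^{q-1}$, and is empty if $q=1$. So some straight segment ending at $x$ lies in
$B\cap G_r$, except for the point $x$ itself. Along this segment
$v\geq w/2\to\infty$. Thus $x\in O$ is weakly tame.
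\end{proof}

\section{Proof of the category theorem}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
Suppose that a transversely categorical saturated open set $U$ meets $X_1$. Let $H$
be its homotopy, with $H_1(U)$ contained in the leaf $L_*$.

We first reduce to the oriented case. The pairs of orientations of $T\F$ and of the
normal bundle form a $4$-sheeted cover of $M$. Each leaf of the lifted foliation
covers a leaf of $\F$ with at most $4$ sheets, so the bad set upstairs is the
preimage of $X_1$. On the preimage of $U$, the homotopy lifts to one which starts
at the inclusion and carries leaves into leaves. It ends in the preimage of $L_*$,
which is a finite union of compact leaves. So each component of the preimage of $U$
is transversely categorical, and one of them meets the bad set. We may therefore
assume that $\F$ is oriented and transversely oriented.

By part (1), $U$ contains a tame point $x$. Let $\gamma$ be its path, shortened so
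as to lie in $U$. For $y\in U$, set $m(s,y)=\mass(H_s|L_y)$. Since $m(0,y)=v(y)$,
Lemma~\ref{lem-mass} shows that $m(s,y)$ is positive and continuous in $s$. Thus
\[
m(s,y)=d(s,y)\cdot v(H_s(y)),
\]
where the degree $d(s,y)$ is a positive integer. For $0\leq t<1$, consider the
continuous function
\[
f_t(s)=\frac{m(s,\gamma(t))}{m(s,x)},\qquad 0\leq s\leq1 .
\]

At one end, $f_t(0)=v(\gamma(t))/v(x)$ tends to infinity as $t\to1$. At the other
end, $f_t(1)$ does not depend on $t$. Indeed, $\F$ is a product near each leaf of
$G_e$ by Theorem~\ref{thm-model}, so the degree of
$H_1\colon L_{\gamma(t)}\to L_*$ is locally constant on $[0,1)$.

Fix an irrational number $\alpha$ greater than the constant $f_t(1)$. By the
intermediate value theorem, there are $t_n\to1$ and $s_n\in[0,1]$ with
$f_{t_n}(s_n)=\alpha$. Pass to a subsequence so that $s_n\to s$. Then the points
$y_n=H_{s_n}(\gamma(t_n))$ converge to $y=H_s(x)$, and
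\[
d(s_n,\gamma(t_n))\cdot v(y_n)=\alpha\, m(s_n,x)\longrightarrow
\alpha\, m(s,x)=\alpha\, d(s,x)\cdot v(y).
\]
By Corollary~\ref{cor-integer}, $\alpha\,d(s,x)$ is an integer. This is impossible,
as $\alpha$ is irrational and $d(s,x)$ is a positive integer.
\end{proof}

\section{A bad set without tame points}\label{sec-example}

This section is not used above. We start from Thurston's flow \cite{Sullivan}, with
flat coefficients as in \cite[\S3]{MS}, and replace one circle factor by a Klein
bottle. The leaves with reflection holonomy are made to oscillate as they approach
the bad set.

\begin{proof}[Proof of Proposition~\ref{prop-example}]
Let $W$ be the Heisenberg manifold, the quotient of $\mR^3$ by the group generated
by $(\xi_1,\xi_2,\xi_3)\mapsto(\xi_1+1,\xi_2,\xi_3+\xi_2)$ and the unit
translations in $\xi_2$ and $\xi_3$. The vector fields $E_1=\partial_1$,
$E_2=\partial_2+\xi_1\partial_3$ and $E_3=\partial_3$ descend to $W$. Let $K$ be the
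quotient of $\mR\times\mR/\mZ$ by $(\varphi,\theta)\mapsto(\varphi+2\pi,-\theta)$,
and let $M=W\times K\times\mR/\pi\mZ$, with last coordinate $u$. For $u\neq0$, set
\[
\lambda=\cot u,\qquad \rho=e^{-\lambda^2},\qquad b=\cos(\varphi/2-\lambda),
\]
\[
Y=-\tfrac12E_3+\rho\,(\cos\varphi\,E_1+\sin\varphi\,E_2)
+\rho^2\Big(\partial_\varphi+\frac{\partial b}{\partial\varphi}\,\partial_\theta\Big).
\]
This vector field is well defined, because $b$ changes sign when $\varphi$
increases by $2\pi$. Each derivative of $\rho$ or of
$\rho^2\,\partial b/\partial\varphi$ is bounded by $\rho$ times a polynomial in
$|\lambda|$. Hence $Y$ extends smoothly, with $Y=-\frac12E_3$ on $\{u=0\}$, where
its orbits are circles. It vanishes nowhere on $M$.

Along an orbit with $u\neq0$, the functions $u$ and $\eta=\theta-b$ are constant,
and
\[
\frac{d\xi_1}{d\varphi}=\frac{\cos\varphi}{\rho},\qquad
\frac{d\xi_2}{d\varphi}=\frac{\sin\varphi}{\rho},\qquad
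\frac{d\xi_3}{d\varphi}=\frac{\xi_1\sin\varphi}{\rho}-\frac1{2\rho^2}.
\]
As $\varphi$ runs from $0$ to $2\pi$, the coordinates $\xi_1$ and $\xi_2$ return to
their initial values, and $\xi_3$ changes by $\pi/\rho^2-\pi/\rho^2=0$. The
identification defining $K$ reverses the sign of $\eta$. So the first return map to
$\{\varphi=0,\ u\neq0\}$ is
\[
(\xi,\eta,u)\mapsto(\xi,-\eta,u),\qquad \eta\in\mR/\mZ .
\]
Thus these orbits are closed, with period $2\pi/\rho^2$ or $4\pi/\rho^2$, and those
with $\eta=0$ have a reflection as holonomy. It follows that $Y$ defines a
foliation by circles with $X_1=\{u=0\}$.

Let $\gamma$ be any continuous path with $\gamma([0,1))\subset G$ and
$\gamma(1)\in X_1$. Lift its $K$-component to a path $(\varphi(t),\theta(t))$ in
$\mR^2$, which converges as $t\to1$. The function $\lambda(t)$ is continuous on
$[0,1)$, and $|\lambda(t)|\to\infty$. So the upper and lower limits of
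\[
\eta(t)=\theta(t)-\cos\big(\varphi(t)/2-\lambda(t)\big)
\]
as $t\to1$ differ by $2$. Hence $\eta(t)$ is an integer for some $t<1$, and then
$\gamma(t)\notin G_e$. Therefore no point of $X_1$ is tame.
\end{proof}

\end{document}
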